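\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}

\begin{document}
\allowdisplaybreaks
\title[Global existence with a single conservation law]
{Global existence for multiple-speed semilinear hyperbolic systems
with a single conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L60; Secondary 35Q20, 35Q41, 35B44}

\begin{abstract}
We study semilinear hyperbolic systems in one space dimension with any
number of propagation speeds. Under a null condition, we prove that
control of the mass (for quadratic systems) or of the charge (for cubic
systems) gives global existence for data of any size. Neither entropy
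nor conservation of momentum is assumed. This extends the theorems of
Crandall--Tartar and Bony on discrete Boltzmann equations, and the $L^2$
theory of the Thirring and Gross--Neveu equations. Examples show that the
null conditions cannot be omitted and that our doubly exponential
$L^\infty$ bound is optimal.

The main step is a space-time estimate for products of components with
different speeds. We obtain it with a ghost weight built from the
solution itself, namely an exponential of the mass lying to one side of
the point.
\end{abstract}

\maketitle

\section{Introduction}
We consider the initial value problem
\begin{equation}\label{eq}
\begin{cases}
D_iu_i:=(\partial_t+c_i\partial_x)u_i=F_i(t,x,u),
& t>0,\ x\in\R,\ i=1,\dots,N,\\
u(0,x)=\varphi(x),
\end{cases}
\end{equation}
where $N\geq2$, the speeds $c_1<\dots<c_N$ are constants, and
$u=(u_1,\dots,u_N)$. The vector $u_i=(u_i^\alpha)\in\R^{n_i}$ collects all
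the unknowns which travel with speed $c_i$. Throughout, $F$ is a Borel
function which vanishes at $u=0$ and is Lipschitz continuous in $u$ on
bounded sets, uniformly in $(t,x)$. We suppress $(t,x)$ from the notation.
Our question is whether a single conservation law, for the
scale-invariant Lebesgue norm, prevents large solutions from blowing up.
This norm is the mass $\|u\|_{L^1}$ if $F$ is quadratic and the charge
$\|u\|_{L^2}^2$ if $F$ is cubic.

We begin with what is known in the quadratic case, where the basic
examples are the discrete velocity models of the Boltzmann equation.
Nishida and Mimura \cite{NM} solved the Broadwell model globally for data
of small mass. Tartar \cite{Ta2} proved global existence and scattering
for small $L^1$ data whenever $F$ contains only products of components
with different speeds. For large data, two methods are available. The
method of Crandall and Tartar \cite{Ta1}, carried over to general models
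by Cabannes and Kawashima \cite{CK}, uses the $H$-theorem to exclude
concentration of mass, and then applies the small-mass theory locally.
The method of Bony \cite{Bo} uses a quadratic functional akin to that of
Glimm \cite{Gl}, which is monotone because both mass and momentum are
conserved. It also gives bounds uniform in time. See Beale \cite{Be},
Yamazaki \cite{Ya}, and Ha and Tzavaras \cite{HT} for related results.
Each of the two methods thus needs a second law besides conservation of
mass. Neither applies to so simple a system as
\begin{equation}\label{LV}
D_1u_1=u_1(u_2-u_3),\quad D_2u_2=u_2(u_3-u_1),\quad D_3u_3=u_3(u_1-u_2).
\end{equation}
For quadratic reaction-\emph{diffusion} systems, on the other hand, control
of the mass is known to be enough, by the work of Kanel \cite{Ka} and of
Fellner, Morgan and Tang \cite{FMT}.

In the cubic case, the large-data theory has been developed for nonlinear
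Dirac equations, which have $N=2$. Global existence for the Thirring and
Gross--Neveu models is due to Delgado \cite{De} and Huh \cite{Hu}. In the
critical space $L^2$ it is due to Candy \cite{Ca}, Huh and Moon
\cite{HM}, and Zhang and Zhao \cite{ZZ}; see also \cite{Pe} and
\cite{Se}. With two speeds, the flux of charge across a characteristic
line has a sign, so that conservation of charge bounds the integral of
$|u_j|^2$ along the lines of the other family. With three or more speeds,
the flux $\sum_j(c_j-c_i)|u_j|^2$ across a line of intermediate speed is
indefinite, and this bound is lost. As far as we know, for $N\geq3$ the
question above has remained open in both cases. We answer it under a null
condition, and show that such a condition is needed.

In the quadratic case we work with vectors having nonnegative entries,
and $|\cdot|$ is the sum of the absolute values of the entries. We put
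$\rho_i=|u_i|$ and $f_i=\sum_\alpha F_i^\alpha$. With constants
$A,B\geq0$, we assume for all nonnegative $u$ and $v$ that
\begin{align}
&|F(u)-F(v)|\leq(B+A|u|+A|v|)\,|u-v|,\label{A1}\\
&F_i^\alpha(u)\geq0\quad\text{if }u_i^\alpha=0,\label{A2}\\
&\sum_if_i(u)\leq B|u|,\label{A3}
\end{align}
and, for every $k$, that
\begin{equation}\label{A4}
\sum_{i<k}f_i(u)\leq A\sum_{i>k}f_i(u)+B|u|
\quad\text{if $u_j=0$ for all $j\neq k$}.
\end{equation}
The first three conditions express quadratic growth, preservation of
positivity, and control of the mass. The last one is our null condition.
It places no restriction on collisions between particles of different
speeds.

\begin{theorem}\label{T1}
Assume \eqref{A1}--\eqref{A4}. For every nonnegative
$\varphi\in L^\infty(\R)$, the problem \eqref{eq} has a unique global
nonnegative solution which is bounded on each strip $[0,T]\times\R$.
If $B=0$ and $M:=\|\varphi\|_{L^1}<\infty$, then
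\begin{align}
&\sum_{i<j}\int_0^\infty\!\!\int_\R\rho_i\rho_j\,dxdt\leq CMe^{CM},
\label{main1}\\
&\sup_{t\geq0}\|u(t)\|_{L^\infty}
\leq\exp\bigl(Ce^{CM}\bigr)\|\varphi\|_{L^\infty},\label{main2}
\end{align}
and each $\rho_i(t,\cdot+c_it)$ converges in $L^1(\R)$ as $t\to\infty$.
The constant $C$ depends only on $A$ and the speeds.
\end{theorem}

In the cubic case the unknowns have no sign, $|\cdot|$ is the Euclidean
norm, and $\rho_i=|u_i|^2$. Complex unknowns are split into real and
imaginary parts. We assume
\begin{align}
&\sum_iu_i\cdot F_i(u)\leq B|u|^2,\label{B1}\\
&u_i\cdot F_i(u)\leq A\sum_{j<k}|u_j|^2|u_k|^2+B|u|^2,
\quad i=1,\dots,N.\label{B2}
\end{align}

\begin{theorem}\label{T2}
Assume \eqref{B1}--\eqref{B2}. For every $\varphi\in L^\infty(\R)$, the
problem \eqref{eq} has a unique global solution which is bounded on each
strip $[0,T]\times\R$. If $B=0$ and $M:=\|\varphi\|_{L^2}^2<\infty$, then
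\eqref{main1}--\eqref{main2} hold, and each $\rho_i(t,\cdot+c_it)$
converges in $L^1(\R)$ as $t\to\infty$.
\end{theorem}

For polynomial nonlinearities we can dispense with boundedness of the
data. Let
\begin{equation}\label{cubic}
F_i(u)=(Gu)_i+\sum_{j,k,l}H_{ijkl}(u_j,u_k,u_l),
\end{equation}
with a constant matrix $G$ and constant trilinear maps $H_{ijkl}$. Given
a time interval $I$, we write
\[
(\cM_if)(\xi)=\sup_{t\in I}|f(t,\xi+c_it)|.
\]
For $I=[0,T]$, let $X_T$ be the Banach space of those $u$ for which
$t\mapsto u_i(t,\xi+c_it)$ is continuous for almost every $\xi$ and
$\|u\|_{X_T}:=\sum_i\|\cM_iu_i\|_{L^2}$ is finite. It is continuously
embedded in $C([0,T];L^2(\R))$.

\begin{theorem}\label{T3}
Let $F$ be given by \eqref{cubic}. Assume that
\begin{equation}\label{C1}
\sum_{i,j,k,l}u_i\cdot H_{ijkl}(u_j,u_k,u_l)\leq0\quad\text{for all }u,
\end{equation}
and that $H_{ijkl}=0$ whenever at least three of its four indices
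coincide. Then for every $\varphi\in L^2(\R)$ the problem \eqref{eq} has a
unique global solution belonging to $X_T$ for all $T$, and the map
$\varphi\mapsto u$ is locally Lipschitz continuous from $L^2$ to $X_T$.
If $G=0$, the solution scatters: there exist $\varphi_i^+\in L^2(\R)$ with
\[
\|u_i(t)-\varphi_i^+(\cdot-c_it)\|_{L^2}\to0\quad(t\to\infty).
\]
\end{theorem}

Our last theorem shows the limits of these results.

\begin{theorem}\label{T4}
{\rm(i)} There is a quadratic polynomial $F$ with constant coefficients,
satisfying \eqref{A1}--\eqref{A4} with $B=0$, such that for every
$\ell\geq1$ some solution obeys
\[
\|\varphi\|_{L^\infty}=1,\quad\|\varphi\|_{L^1}\leq2\ell+2,\quad
\sup_{t\geq0}\|u(t)\|_{L^\infty}\geq\exp(e^\ell/4).
\]

{\rm(ii)} There is a mass-conserving quadratic polynomial $F$ with bounded
measurable coefficients, satisfying \eqref{A1}--\eqref{A3} with $B=0$, for
which a solution with bounded, compactly supported data blows up in finite
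time.

{\rm(iii)} There is a cubic polynomial $F$ with constant coefficients and
$u\cdot F(u)\equiv0$ such that, for any $s\geq0$, blow-up in finite time
occurs for some $C_0^\infty$ data of arbitrarily small $H^s$ norm.
\end{theorem}

\begin{remark}
Condition \eqref{A4} holds if $F$ contains only products of components
with different speeds, as in \cite{Ta2}. Hence Theorem \ref{T1} covers
\eqref{LV}, and more generally all skew-symmetric Lotka--Volterra systems.
Condition \eqref{A4} also holds, with $A$ large, if collisions between
particles of \emph{equal} speed conserve mass and momentum. Indeed, for the
states in \eqref{A4} we then have $\sum_i(c_i-c_k)f_i=0$, while
$f_i\geq0$ for $i\neq k$. Thus the usual discrete Boltzmann equations with
binary collisions are included. By the reflection $x\mapsto-x$, the two
sums in \eqref{A4} may be interchanged, for all $k$ at once. We do not know
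whether \eqref{A4} can be dropped for quadratic polynomials with
\emph{constant} coefficients.
\end{remark}

\begin{remark}
Theorem \ref{T2} applies to the four-wave mixing systems
$\sqrt{-1}\,D_ju_j=\partial V/\partial\bar u_j$ with
\[
V=\sum a_{jk}|u_j|^2|u_k|^2
+\operatorname{Re}\sum b_{jklm}\bar u_j\bar u_ku_lu_m,
\]
where the $a_{jk}$ are real and $b_{jklm}=0$ if three indices coincide.
There is no sign condition on $V$, and linear couplings may be added.
Theorem \ref{T3} applies if moreover $a_{jj}=0$. For $N=2$ it includes the
massive Thirring and Gross--Neveu models. The coupling
$(|u_1|^2+|u_2|^2)\operatorname{Re}(\bar u_1u_2)$ listed in \cite{Pe} is not
covered.
\end{remark}

Let us describe the proof. Put $\rho=\sum_i\rho_i$ and
$Q=\sum_{i<j}\rho_i\rho_j$. The time derivative of a Glimm--Bony
functional consists of a good term comparable to $\int Q\,dx$ and an error
of size $\int\rho\,dx\int Q\,dx$. When momentum is conserved, the error
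cancels. Otherwise it can be absorbed only if the mass is small. We use
instead the functional
\begin{equation}\label{functional}
\int_\R\exp\Bigl(-K\int_x^\infty\rho(t,y)\,dy\Bigr)
\sum_i\theta_i\rho_i(t,x)\,dx,\qquad0<\theta_1<\dots<\theta_N.
\end{equation}
As in the ghost weight method of Alinhac \cite{Al}, the weight is bounded
above and below, and its derivative produces a positive space-time term.
Here that term is a multiple of $KQ$, because the $\theta_i$ are ordered
like the speeds. The point is that the errors, including a nonlocal one,
carry the same weight and do not grow with $K$. A large $K$ therefore
takes the place of small mass. Weights which count the waves on one side of
a point are familiar from the $L^1$ stability theory of Bressan, Liu and
Yang \cite{BLY}, where the total strength of the waves is small.

Section \ref{S2} collects the product estimates of Tartar and the local
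theory. We study \eqref{functional} in Section \ref{S3}, and convert the
resulting space-time estimate into a pointwise bound in Section
\ref{S4}. Sections \ref{S5}--\ref{S7} contain the proofs of the theorems.

\section{Preliminaries}\label{S2}
Let $\gamma=\min_{i\neq j}|c_i-c_j|$. A line $x=\xi+c_it$ is called an
$i$-line. The equation $D_if=g$ will mean that $f$ is absolutely continuous
along almost every $i$-line, with derivative $g$. Solutions of \eqref{eq}
are understood in this sense.

For $I=[t_0,t_1]$, let $V_i(I)$ be the space of functions on $I\times\R$
with finite norm
\[
\|f\|_{V_i}=\|f(t_0)\|_{L^1(\R)}+\|D_if\|_{L^1(I\times\R)}.
\]
Approximating $f(t_0)$ and $D_if$, we see that smooth functions of compact
support in $I\times\R$ are dense in $V_i(I)$. Integration along the
$i$-lines gives
\begin{equation}\label{maxV}
\sup_{t\in I}\|f(t)\|_{L^1}\leq\|\cM_if\|_{L^1}\leq\|f\|_{V_i}.
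\end{equation}
These spaces and the next lemma go back to Tartar \cite{Ta2}.

\begin{lemma}\label{Ltartar}
If $i\neq j$, then
\begin{align}
&\int_I|g(t,\xi+c_it)|\,dt\leq\gamma^{-1}\|\cM_jg\|_{L^1}
\quad\text{for almost every }\xi,\label{flux}\\
&\int_I\!\int_\R|fg|\,dxdt
\leq\gamma^{-1}\|\cM_if\|_{L^1}\|\cM_jg\|_{L^1}.\label{product}
\end{align}
\end{lemma}

\begin{proof}
We have $|g(t,\xi+c_it)|\leq(\cM_jg)(\xi+(c_i-c_j)t)$, which gives
\eqref{flux}. Multiplying \eqref{flux} by $(\cM_if)(\xi)$ and integrating
in $\xi$ gives \eqref{product}.
\end{proof}

We also use the standard local theory. For $\varphi\in L^\infty$, Picard
iteration along the characteristics gives a unique maximal solution on
$[0,T^*)$ which is bounded on $[0,T]\times\R$ for $T<T^*$. If
$T^*<\infty$, it is unbounded on $[0,T^*)\times\R$. It is smooth if $F$ and
$\varphi$ are. By Gronwall's inequality, its values on $[0,T]\times[y,y']$
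depend only on the data in $[y-c^*T,y'+c^*T]$, where $c^*=\max_i|c_i|$.
Under \eqref{A2}, nonnegative data give nonnegative solutions. To see this,
extend $F$ by evaluating it at the positive part of $u$; a component is
then nondecreasing along its characteristic wherever it is negative.

Finally, $|F(u)|\leq C|u|$ on bounded sets. Hence, if
$\varphi\in L^q\cap L^\infty$ with $q=1$ or $2$, then $\|u(t)\|_{L^q}$ is
bounded on $[0,T]$ and
\begin{equation}\label{inV}
|u_i|^q\in V_i([0,T]),\qquad T<T^*.
\end{equation}

\section{Weighted space-time estimate}\label{S3}
In this section and the next, $\rho_1,\dots,\rho_N$ are arbitrary
nonnegative functions with $\rho_i\in V_i([0,T])$. We write $\iint$ for the
integral over $[0,T]\times\R$, and set
\[
\rho=\sum_i\rho_i,\quad Q=\sum_{i<j}\rho_i\rho_j,\quad
S_i=D_i\rho_i,\quad S=\sum_iS_i.
\]
Note that $Q$ is integrable, by \eqref{maxV} and \eqref{product}. The
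following is the central estimate of the paper.

\begin{proposition}\label{Pghost}
Let $0<\theta_1<\dots<\theta_N$, $A\geq0$, and
$0\leq h\in L^1([0,T]\times\R)$. Suppose that
$\|\rho(t)\|_{L^1}\leq M$ for $0\leq t\leq T$ and that
\begin{equation}\label{hyp}
\sum_i|S_i|\leq\sum_i\theta_iS_i+AQ+h,\qquad|S|\leq AQ+h
\end{equation}
almost everywhere. Then
\begin{equation}\label{ghost}
\iint\Bigl(Q+\sum_i|S_i|\Bigr)\leq Ce^{CM}\bigl(M+\|h\|_{L^1}\bigr),
\end{equation}
where $C$ depends only on $A$, the $\theta_i$, and the speeds.
\end{proposition}

\begin{proof}
With $K>0$ to be chosen, define
\begin{align*}
W(t,x)&=\exp\Bigl(-K\int_x^\infty\rho(t,y)\,dy\Bigr),&
P&=\sum_i\theta_i\rho_i,\\
\Psi(t,x)&=K\int_{-\infty}^x(WP)(t,y)\,dy,&
Q_\theta&=\sum_{i<j}(\theta_j-\theta_i)(c_j-c_i)\rho_i\rho_j.
\end{align*}
We claim that
\begin{equation}\label{identity}
\Bigl[\int_\R WP\,dx\Bigr]_{t=0}^{t=T}
=\iint\Bigl(KWQ_\theta+W\sum_i\theta_iS_i-\Psi S\Bigr).
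\end{equation}
This identity requires neither \eqref{hyp} nor a sign of $\rho_i$. If the
$\rho_i$ converge in $V_i$, then $W$ and $\Psi$ converge uniformly by
\eqref{maxV}, and $Q_\theta$ converges in $L^1$ by \eqref{product}. It is
therefore enough to check \eqref{identity} for smooth $\rho_i$ of compact
support. In that case
\[
\partial_t\int_x^\infty\rho\,dy=\sum_jc_j\rho_j+\int_x^\infty S\,dy,
\]
and so
\[
D_iW=KW\Bigl(\sum_j(c_i-c_j)\rho_j-\int_x^\infty S\,dy\Bigr).
\]
Since $\sum_{i,j}\theta_i(c_i-c_j)\rho_i\rho_j=Q_\theta$, it follows that
\[
\sum_iD_i(W\theta_i\rho_i)
=KWQ_\theta+W\sum_i\theta_iS_i-KWP\int_x^\infty S\,dy.
\]
We integrate over the strip and apply Fubini's theorem to the last term.
This gives \eqref{identity}.

Now we use $\rho_i\geq0$. We have $0\leq P\leq\theta_N\rho$ and
$KW\rho=\partial_xW$. Hence
\begin{equation}\label{Psi}
0\leq\Psi(t,x)\leq\theta_N\int_{-\infty}^x\partial_yW(t,y)\,dy
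\leq\theta_NW(t,x),
\end{equation}
with a constant independent of $K$. Moreover, $Q_\theta\geq\gamma_\theta Q$,
where $\gamma_\theta=\min_{i<j}(\theta_j-\theta_i)(c_j-c_i)>0$. By
\eqref{hyp} and \eqref{Psi}, the integrand on the right-hand side of
\eqref{identity} is at least
\[
W\Bigl(K\gamma_\theta Q+\sum_i|S_i|-(1+\theta_N)(AQ+h)\Bigr).
\]
Choose $K$ so that $K\gamma_\theta=1+(1+\theta_N)A$. As $W\leq1$, we obtain
\[
\iint W\Bigl(Q+\sum_i|S_i|\Bigr)\leq\theta_NM+(1+\theta_N)\|h\|_{L^1}.
\]
The lower bound $W\geq e^{-KM}$ now yields \eqref{ghost}.
\end{proof}

\section{Bound for the $L^\infty$ norm}\label{S4}
We next show that integrability of the $S_i$ gives a pointwise bound. No
uniform integrability of $\rho(t)$ enters the constants.

\begin{proposition}\label{Psup}
Suppose that the $\rho_i$ are bounded, that $\|\rho(t)\|_{L^1}\leq M$ for
$0\leq t\leq T$, that $\iint\sum_i|S_i|\leq Y$, and that
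\begin{equation}\label{hyp2}
S_i\leq A\rho(\rho-\rho_i)+B\rho,\qquad i=1,\dots,N.
\end{equation}
Then, with $C$ depending only on $A$ and the speeds,
\[
\sup_{0\leq t\leq T}\|\rho(t)\|_{L^\infty}
\leq\exp\bigl(Ce^{CM}(1+Y+BT)\bigr)\|\rho(0)\|_{L^\infty}.
\]
\end{proposition}

\begin{proof}
Put
\[
L=\frac{M+1}{\gamma},\qquad\delta=\frac{e^{-AL}}{2N(1+A/\gamma)}<1.
\]
We divide $[0,T]$ into at most $1+(Y+BT)/\delta$ intervals $I=[t_0,t_1]$ on
each of which
\begin{equation}\label{small}
\int_I\!\int_\R\sum_j|S_j|\,dxdt+B|I|\leq\delta.
\end{equation}
Fix one of them, and set
\begin{gather*}
R_0=\max_j\|\rho_j(t_0)\|_{L^\infty},\qquad
R=\max_j\|\cM_j\rho_j\|_{L^\infty}<\infty,\\
\sigma_j(\xi)=\int_I|S_j(t,\xi+c_jt)|\,dt.
\end{gather*}
Then $\rho_j(t,x)\leq R_0+\sigma_j(x-c_jt)$ on $I\times\R$, and
$\sum_j\|\sigma_j\|_{L^1}\leq\delta$.

Fix $i$ and write $\hat\rho=\rho-\rho_i$, so that \eqref{hyp2} reads
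\begin{equation}\label{ode}
D_i\rho_i\leq A\hat\rho\rho_i+A\hat\rho^2+B\rho.
\end{equation}
We estimate the terms along an $i$-line. By \eqref{maxV}, \eqref{flux} and
\eqref{small}, we have $\int_I\hat\rho\,dt\leq L$ on almost every such
line. Next, we bound one factor of $\hat\rho^2$ by
$NR_0+\sum_{j\neq i}\sigma_j$, and use $\hat\rho\leq NR$, to get
\[
\hat\rho^2\leq NR_0\,\hat\rho+NR\sum_{j\neq i}\sigma_j(x-c_jt).
\]
Consequently $\int_I\hat\rho^2dt\leq NLR_0+N\gamma^{-1}\delta R$. Finally,
$\int_IB\rho\,dt\leq N\delta R$. Gronwall's inequality applied to
\eqref{ode} therefore gives
\[
R\leq e^{AL}\bigl\{(1+ANL)R_0+N(1+A/\gamma)\delta R\bigr\}
=e^{AL}(1+ANL)R_0+\frac R2.
\]
Thus $R\leq e^{C(1+M)}R_0$. We multiply these bounds over all the
intervals. Since $1/\delta\leq Ce^{CM}$, the assertion follows.
\end{proof}

\begin{remark}
Propositions \ref{Pghost} and \ref{Psup} assume a bound for the mass, but
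no conservation law. They therefore give a continuation criterion for every
system with $|F_i(u)|\leq A\sum_{j<k}|u_j||u_k|$, without sign conditions.
Take $\rho_i=|u_i|$, $\theta_i=i/N$ and $h=0$, and replace $A$ by $2NA$. It
follows that a solution with data in $L^1\cap L^\infty$ can blow up at a
finite time only if its $L^1$ norm is unbounded.
\end{remark}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}
We first put the two propositions in the form in which they will be used.

\begin{lemma}\label{Lapriori}
Let $\rho_i\in V_i([0,T])$ be nonnegative. Suppose that for some
$0<\theta_1<\dots<\theta_N$ and $A_1,B_1\geq0$ we have
\begin{align}
&S\leq B_1\rho,\qquad S_i\leq A_1\rho(\rho-\rho_i)+B_1\rho,\label{H1}\\
&\sum_i|S_i|\leq\sum_i\theta_iS_i+A_1(Q+|S|+B_1\rho).\label{H2}
\end{align}
Put $M=e^{B_1T}\|\rho(0)\|_{L^1}$. Then
\begin{equation}\label{ap1}
\iint\Bigl(Q+\sum_i|S_i|\Bigr)\leq CMe^{CM}.
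\end{equation}
If the $\rho_i$ are bounded, then also
\begin{equation}\label{ap2}
\sup_{0\leq t\leq T}\|\rho(t)\|_{L^\infty}
\leq\exp\bigl(C(1+B_1T)e^{CM}\bigr)\|\rho(0)\|_{L^\infty}.
\end{equation}
Here $C$ depends only on $A_1$, the $\theta_i$, and the speeds.
\end{lemma}

\begin{proof}
Let $M_0=\|\rho(0)\|_{L^1}$. From $S\leq B_1\rho$ we get
$\|\rho(t)\|_{L^1}\leq e^{B_1t}M_0\leq M$ and $B_1\iint\rho\leq M-M_0$. Since
$|S|\leq2B_1\rho-S$ and $\iint S\geq-M_0$, we also have $\iint|S|\leq2M$.
Hence \eqref{hyp} holds with $A=A_1$ and $h=(A_1+1)(|S|+B_1\rho)$, where
$\|h\|_{L^1}\leq3(A_1+1)M$. Proposition \ref{Pghost} gives \eqref{ap1}, and
then Proposition \ref{Psup} gives \eqref{ap2}.
\end{proof}

We now verify \eqref{H1}--\eqref{H2} in the two settings, with $B_1=2B$ and
with $A_1$ and $\theta_i$ depending only on $A$ and $N$.

\subsection{The quadratic case}
Here $\rho=|u|$ and $S_i=f_i(u)$. The first inequality in \eqref{H1}
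follows from \eqref{A3}. If $v$ is obtained from $u$ by replacing $u_j$
with $0$, then $f_j(v)\geq0$ by \eqref{A2}. So \eqref{A1} gives
$f_j(u)\geq-(B+2A\rho)\rho_j$. Together with \eqref{A3}, this yields
\[
f_i(u)\leq B\rho-\sum_{j\neq i}f_j(u)\leq2A\rho(\rho-\rho_i)+2B\rho,
\]
which is the second inequality in \eqref{H1}.

For \eqref{H2} we take $\theta_i=(2A+2)^i$. Consider first a state $v$ with
$v_j=0$ for all $j\neq k$, and put
\[
f=\sum_if_i(v),\qquad f_-=\sum_{i<k}f_i(v),\qquad f_+=\sum_{i>k}f_i(v).
\]
By \eqref{A2}, every term of $f_-$ and $f_+$ is nonnegative. Therefore
$\sum_i|f_i(v)|\leq2(f_++f_-)+|f|$. Also, by \eqref{A4},
\begin{align*}
\sum_i\theta_if_i(v)-\theta_kf=\sum_i(\theta_i-\theta_k)f_i(v)
&\geq\theta_k\bigl((2A+1)f_+-f_-\bigr)\\
&\geq\theta_k\bigl(f_++f_--2B|v|\bigr).
\end{align*}
As $\theta_k\geq2$, we conclude that
\begin{equation}\label{single}
\sum_i|f_i(v)|\leq\sum_i\theta_if_i(v)+C\bigl(|f|+B|v|\bigr).
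\end{equation}
For a general state $u$, choose $k$ with $\rho_k\geq\rho/N$, and let
$v_k=u_k$ and $v_j=0$ for $j\neq k$. By \eqref{A1},
\[
|F(u)-F(v)|\leq(B+2A\rho)(\rho-\rho_k)\leq B\rho+2ANQ.
\]
We may thus replace $v$ by $u$ in \eqref{single} at the cost of
$C(Q+B\rho)$. This proves \eqref{H2}.

\subsection{The cubic case}\label{SScubic}
Here $\rho=|u|^2$ and $S_i=2u_i\cdot F_i(u)$. By \eqref{B1}--\eqref{B2} we
have $S\leq2B\rho$ and $S_i\leq2AQ+2B\rho$. Each product in $Q$ has a
factor $\rho_j$ with $j\neq i$, so that $Q\leq\rho(\rho-\rho_i)$. Hence
\eqref{H1} holds. With $\theta_i=i/N$, we have
\begin{align*}
\sum_i|S_i|-\sum_i\theta_iS_i\leq2\sum_i|S_i|
&=4\sum_i\max\{S_i,0\}-2S\\
&\leq8N(AQ+B\rho)+2|S|,
\end{align*}
which is \eqref{H2}.

\subsection{Conclusion of the proof}
Let $q=1$ in the quadratic case and $q=2$ in the cubic case. Suppose first
that $\varphi\in L^q\cap L^\infty$. By \eqref{inV}, Lemma \ref{Lapriori}
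applies on $[0,T]$ for every $T<T^*$. If $T^*$ were finite, \eqref{ap2}
would bound $u$ on $[0,T^*)\times\R$. Hence $T^*=\infty$.

If $B=0$, the bounds \eqref{ap1}--\eqref{ap2} do not depend on $T$, and they
give \eqref{main1}--\eqref{main2}. They also show that
$S_i\in L^1([0,\infty)\times\R)$. Therefore
\[
\rho_i(t,\xi+c_it)=\rho_i(0,\xi)+\int_0^tS_i(s,\xi+c_is)\,ds
\]
converges in $L^1(\R)$ as $t\to\infty$.

Now let $\varphi$ be merely bounded, and suppose that $T^*<\infty$. On
$[0,T^*)\times[y,y+1]$, the solution agrees with the one whose data are
$\varphi$ cut off to the interval $[y-c^*T^*,y+1+c^*T^*]$. For these data,
$\|\rho(0)\|_{L^1}\leq(1+2c^*T^*)\|\varphi\|_{L^\infty}^q$. Thus \eqref{ap2}
bounds $u$ on $[0,T^*)\times[y,y+1]$ uniformly in $y$, which is a
contradiction. Theorems \ref{T1} and \ref{T2} are proved. \qed

\section{Proof of Theorem \ref{T3}}\label{S6}
Suppose that $H_{ijkl}\neq0$, and arrange its four indices in nondecreasing
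order. The first differs from the third, and the second from the fourth. So
the indices can be split into two pairs, each consisting of distinct
indices. This has two consequences.

First, $|u_i||u_j||u_k||u_l|\leq Q$. Together with \eqref{C1}, this shows
that \eqref{B1}--\eqref{B2} hold, with $B$ the operator norm of $G$.

Second, on any time interval $I$,
\begin{equation}\label{trilinear}
\Bigl\|\int_I|fgh|(t,\cdot+c_it)\,dt\Bigr\|_{L^2}
\leq\gamma^{-1}\|\cM_jf\|_{L^2}\|\cM_kg\|_{L^2}\|\cM_lh\|_{L^2}.
\end{equation}
Indeed, testing against $\psi\in L^2(\R)$ leads to the space-time integral
of $|\psi(x-c_it)fgh|$. We apply the Cauchy--Schwarz inequality to the two
pairs, and then \eqref{product} to the squares in each pair.

\subsection{Local theory in $L^2$}
Let $I=[0,T]$ and $J_m=[mT,(m+1)T]$ for $m\in\mathbb Z$. Define
\begin{gather*}
\|u\|_{Z_T}=\sum_i\sup_m\|\cM_iu_i\|_{L^2(J_m)}\leq\|u\|_{X_T},\\
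(\Gamma u)_i(t,\xi+c_it)=\int_0^tF_i\bigl(u(s,\xi+c_is)\bigr)\,ds.
\end{gather*}
If we restrict the left-hand side of \eqref{trilinear} to $J_m$, we may
restrict the norms on the right to the $(c_N-c_1)T$-neighborhood $J_m^*$ of
$J_m$. This neighborhood meets a bounded number of the intervals $J_{m'}$,
independently of $T$. Treating the linear term by Minkowski's inequality,
we find
\begin{align*}
&\|\cM_i(\Gamma u-\Gamma v)_i\|_{L^2(J_m)}\\
&\qquad\leq C\bigl(T+\|u\|_{Z_T}^2+\|v\|_{Z_T}^2\bigr)
\sum_j\|\cM_j(u_j-v_j)\|_{L^2(J_m^*)}.
\end{align*}
Taking the $\ell^2$ norm or the supremum in $m$, we obtain, for $E=X_T$ and
for $E=Z_T$,
\begin{equation}\label{contraction}
\|\Gamma u-\Gamma v\|_E
\leq C_1\bigl(T+\|u\|_{Z_T}^2+\|v\|_{Z_T}^2\bigr)\|u-v\|_E.
\end{equation}
Fix $\varepsilon>0$ with $C_1(\varepsilon+8\varepsilon^2)\leq1/2$, and
suppose that
\begin{equation}\label{localtime}
T\leq\varepsilon,\qquad
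\sum_i\sup_{y\in\R}\|\varphi_i\|_{L^2(y,y+T)}\leq\varepsilon.
\end{equation}
By \eqref{contraction}, the map $u\mapsto(\varphi_i(x-c_it))_i+\Gamma u$
sends the closed set $\{u\in X_T:\|u\|_{Z_T}\leq2\varepsilon\}$ into
itself, and is a contraction in $X_T$. Its fixed point solves \eqref{eq},
and is a Lipschitz continuous function of the data satisfying
\eqref{localtime}.

Every $\varphi\in L^2$ satisfies \eqref{localtime} for small $T$. Likewise,
every $u\in X_{T_0}$ satisfies $\|u\|_{Z_T}\to0$ as $T\to0$. Hence
\eqref{contraction} shows that two solutions in $X_{T_0}$ which agree at
some time agree for a short time afterwards. By continuity in $L^2$, this
proves uniqueness.

\subsection{Continuation and scattering}
Let $[0,T^*)$ be the maximal interval of existence. For $T<T^*$, the
estimate \eqref{trilinear} shows that $S_i=2u_i\cdot F_i(u)$ is integrable
on $[0,T]\times\R$. Thus $|u_i|^2\in V_i([0,T])$, and by Section
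\ref{SScubic} we may use \eqref{ap1}. If $T^*<\infty$, or if $G=0$, the
right-hand side of \eqref{ap1} stays bounded as $T\uparrow T^*$. In either
case \eqref{maxV} and monotone convergence give
\begin{equation}\label{envelope}
U_i(\xi):=\sup_{0\leq t<T^*}|u_i(t,\xi+c_it)|\in L^2(\R).
\end{equation}
Since $|u_i(t,x)|\leq U_i(x-c_it)$, all the data $u(t)$, $t<T^*$, satisfy
\eqref{localtime} with one and the same $T>0$. This rules out
$T^*<\infty$.

For the same reason, any bounded time interval can be divided into finitely
many steps at the start of which $u$ satisfies \eqref{localtime} with
$\varepsilon/2$ in place of $\varepsilon$. Data close to $\varphi$ in $L^2$
then satisfy \eqref{localtime} at each step in turn. This proves local
Lipschitz continuity.

Finally, let $G=0$. By \eqref{envelope} and \eqref{trilinear}, the function
$\int_0^\infty|F_i(u(s,\xi+c_is))|\,ds$ belongs to $L^2(\R)$. By dominated
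convergence, $u_i(t,\cdot+c_it)$ has a limit in $L^2$ as $t\to\infty$.
\qed

\section{Proof of Theorem \ref{T4}}\label{S7}
\subsection{Proof of (i)}
We trap a pulse between two mirrors and let it feed a thin absorber.
Consider the system with speeds $-1$, $0$, $1$ given by
\begin{gather*}
(\partial_t-\partial_x)n=ap-bn,\qquad
(\partial_t+\partial_x)p=bn-ap-zp,\\
\partial_ta=\partial_tb=0,\qquad\partial_tz=zp.
\end{gather*}
It satisfies \eqref{A1}--\eqref{A4} with $B=0$. Put
$\eta=\frac14\exp(-e^\ell/4)$. At $t=0$ let $n=0$, and let $b$, $p$, $z$, $a$
be the characteristic functions of $(-1-\ell,-1)$, $(-1,0)$, $(0,\eta)$,
$(1,1+\ell)$, respectively.

By \eqref{flux}, \eqref{maxV} and \eqref{ap1}, the functions
$\bar p=\int_0^\infty p\,dt$ and $\bar n=\int_0^\infty n\,dt$ are bounded. By
Theorem \ref{T1}, $p(t)$ and $n(t)$ tend to zero in $L^1_{\rm loc}$. Also,
$z(t,x)\to z(0,x)e^{\bar p(x)}$. Integration in time therefore gives
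\[
\bar p'=p(0,\cdot)+b\bar n-a\bar p-z(0,\cdot)(e^{\bar p}-1),\qquad
\bar n'=b\bar n-a\bar p,
\]
with $\bar p=0$ for $x\leq-1-\ell$ and $\bar n=0$ for $x\geq1+\ell$. Let
$r=1-e^{-\ell}$. Solving these equations outside $(0,\eta)$, we find
$\bar n(-1)=\bar n(1)=r\bar p(\eta)$ and $\bar p(-1)=r\bar n(-1)$, and so
\[
\bar p(0)=1+r^2\bar p(\eta).
\]
Suppose that $\bar p(0)\leq e^\ell/4$. Since $\bar p$ is nonincreasing on
$(0,\eta)$, the choice of $\eta$ gives $\bar p(\eta)\geq\bar p(0)-1/4$. Then
\[
\frac34\leq(1-r^2)\bar p(0)\leq2e^{-\ell}\bar p(0)\leq\frac12,
\]
which is absurd. Hence $\bar p>e^\ell/4$ near $x=0$, and $z$ eventually
exceeds $\exp(e^\ell/4)$ on a set of positive measure. \qed

\subsection{Proof of (ii)}
We use three scalar unknowns $\rho_i$ with speeds $i=-1,0,1$. Call an
evolution \emph{admissible} if the $\rho_i$ are nonnegative and bounded on
compact time intervals, and if $S_i=D_i\rho_i$ satisfies
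\[
\sum_iS_i=0,\qquad S_i\geq-\rho_i\rho.
\]
For such an evolution, let $S_i^\pm$ be the positive and negative parts of
$S_i$, and set $k_{ij}=S_i^-S_j^+/(\rho_i\rho\sum_lS_l^+)$. We take
$k_{ij}=0$ where the denominator vanishes or the evolution is not defined.
Then $0\leq k_{ij}\leq1$ and
\[
D_i\rho_i=\rho\sum_j\bigl(k_{ji}(t,x)\rho_j-k_{ij}(t,x)\rho_i\bigr).
\]
This system conserves mass and satisfies \eqref{A1}--\eqref{A3} with $B=0$.
It thus suffices to construct an admissible evolution which becomes
unbounded in finite time.

Adding a nonnegative solution of $D_i\rho_i=0$ preserves admissibility. We
may therefore \emph{discard} a part of the mass at any time, that is, let it
move freely from then on and ignore it. Besides free motion, we use two
operations. Both are admissible and keep the densities bounded for finite
times.

\emph{Conversion.} Take $S_j=-S_i=\rho_i^2$, where for $i=0$ we do so only on
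a chosen interval. After time $\tau$, the density being converted is at most
$1/\tau$. If it occupies an interval of length at most $L$ and
$\tau=L/\varepsilon$, the unconverted mass is at most $\varepsilon$, and we
discard it.

\emph{Absorption.} Take $S_0=-S_i=\rho_0\rho_i$ with $i=\pm1$. Then $\rho_0$
is nondecreasing in time and keeps its support. If its mass is at least
$1/4$, a packet which crosses the whole support retains at most the fraction
$e^{-1/4}$ of its own mass.

Let $0<\varepsilon<1$. Suppose that at some time all the retained mass is at
rest in an interval $J$ of length $w$, and amounts to a number in
$[1/2,1]$. One half $J'$ of $J$ carries mass at least $1/4$. During a time
$w/\varepsilon$, convert the mass in the other half to the speed pointing
away from $J'$. This produces an outgoing packet within distance
$L_0=4w/\varepsilon$ of $J'$.

Given an outgoing packet within distance $L\geq w$ of $J'$, put
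$\tau=L/\varepsilon$ and perform the following round.
\begin{itemize}
\item Let the packet move freely for time $\tau$. Its distance from $J'$ is
then between $\tau$ and $\tau+L$.
\item Convert it to the opposite speed during time $\tau$. The new packet is
on the same side of $J'$, within distance $3\tau$.
\item Apply absorption for time $4\tau$. The whole packet crosses $J'$, and
what remains of it is outgoing and within distance $4\tau$.
\end{itemize}
A round lasts $6\tau$ and replaces $L$ by $4L/\varepsilon$. It discards mass
at most $\varepsilon$, and multiplies the moving mass by at most
$e^{-1/4}$. After $k=\lceil4\log(1/\varepsilon)\rceil$ rounds the moving mass
is at most $\varepsilon$, and we discard it too. All the retained mass is now
at rest in $J'$. This stage has lost mass at most $(k+2)\varepsilon$, and has
taken time at most $3w(4/\varepsilon)^{k+1}$.

Start with $\rho_{\pm1}=0$ and with $\rho_0$ the characteristic function of
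$[0,1]$. Perform stages $m=0,1,2,\dots$ with $w=2^{-m}$ and
$\varepsilon=(m+m_0)^{-2}$. If $m_0$ is large, the losses add up to at most
$1/2$, so the construction never stops. Stage $m$ lasts at most
$2^{-m}\exp(C\log^2(m+m_0))$, and these times have a finite sum. At the start
of stage $m$ we have $\|\rho_0\|_{L^\infty}\geq2^{m-1}$. \qed

\subsection{Proof of (iii)}
Consider the system with speeds $0$ and $1$ given by
\[
\partial_ta=v(a^2-5b^2),\qquad\partial_tb=5vab,\qquad
(\partial_t+\partial_x)v=-a^3.
\]
Here $u=(a,b,v)$, and $u\cdot F(u)\equiv0$. Choose
$\chi\in C_0^\infty(-1,1)$ with $0\leq\chi\leq1$ and $\chi(0)=1$, and
$\zeta\in C_0^\infty(\R)$ with $\zeta=1$ on $[-1,0]$. For $\eta,\nu>0$, take
the data
\[
a_0=\chi(x/\eta),\qquad b_0=(x/\eta)\chi(x/\eta),\qquad
v_0=2\nu\zeta(\nu x),
\]
and suppose that the solution is global. It is then smooth.

Where $a_0=0$, both $a$ and $b$ vanish for all time. Elsewhere, the quantity
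$E=a^2+\frac54b^2$ satisfies $\partial_tE=2vaE$, so that $E^5/b^2$ is
independent of $t$ for $x\neq0$. Since $b^2\leq E$,
\[
E(t,x)^4\leq\frac{E(0,x)^5}{b_0(x)^2}\leq C|x/\eta|^{-2}.
\]
Hence $|a(t,x)|^3\leq C|x/\eta|^{-3/4}$ for $0<|x|<\eta$. Integrating the
third equation along its characteristics, we obtain
$|v(t,x)-v_0(x-t)|\leq C_0\eta$ with an absolute constant $C_0$.

Take $\eta=\nu/C_0$. Then $v(t,0)\geq\nu$ for $0\leq t\leq1/\nu$. At $x=0$ we
have $b=0$ and $a_0=1$, and therefore $\partial_ta\geq\nu a^2$. So $a(t,0)$
blows up no later than $t=1/\nu$, a contradiction.

The data have $L^2$ norm $O(\nu^{1/2})$. The scaling
$u\mapsto\lambda^{1/2}u(\lambda t,\lambda x)$ preserves both the system and
this norm. Taking first $\nu$ and then $\lambda$ small makes the $H^s$ norm
as small as we please. \qed

\end{document}
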